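\documentclass{article}
\title{On the Ricci and twistor theorems of nearly K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bR}{\overline{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bRic}{\overline{\mathrm{Ric}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Nagy on complete strict nearly K\"ahler manifolds: the positivity of the Ricci curvature, and the characterization of twistor spaces by the holonomy of the canonical Hermitian connection. Both come from the first Bianchi identity on a triple $(V,JV,X)$ and the invariance of the torsion under curvature. The isomorphism with the twistor space is written down explicitly. We also determine the Riemannian products which must be added to the original statement of the second theorem.
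\end{abstract}

\section{Introduction}
An almost Hermitian manifold $(M,g,J)$ is nearly K\"ahler (NK for short) if $(\nabla_XJ)X=0$ for every tangent vector $X$, and strict if moreover $\nabla_XJ\neq 0$ for $X\neq 0$. The foundations of the subject are due to Gray \cite{Gray70,Gray76} and Kirichenko \cite{Kir}. Its main tool is the canonical Hermitian connection $\bn$, whose torsion $T$ is a parallel $3$-form.

The structure theory of these manifolds starts from the two main results of Nagy's paper \cite{N1}. Our purpose is to derive both from the definition, using only textbook differential geometry. Here is the first.

\begin{teo}\label{A}
Let $(M^{2n},g,J)$ be a complete strict NK manifold. Its Ricci tensor is $\bn$-parallel, and: \\
(i) either $g$ is Einstein, or the holonomy representation of $\bn$ is complex reducible; \\
(ii) the Ricci tensor is positive definite, $M$ is compact and $\pi_1(M)$ is finite; \\
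(iii) the scalar curvature is constant and positive.
\end{teo}

The twistor space of a positive quaternionic K\"ahler manifold carries a canonical NK structure, for which the vertical distribution is a $\bn$-parallel complex line bundle (see section 3). The second result is the converse.

\begin{teo}\label{B}
Let $(M^{2n},g,J)$ be a complete strict NK manifold such that the holonomy group of $\bn$ lies in $U(1)\times U(n-1)$. Then one of the following holds: \\
(i) $(M,g,J)$ is isomorphic to the twistor space of a positive quaternionic K\"ahler manifold, with its canonical NK structure; \\
(ii) the universal cover of $M$ is the product of such a twistor space and a strict NK manifold of positive dimension. \\
In particular, (i) holds if $g$ is locally irreducible.
\end{teo}

The statement in the arXiv version of \cite{N1} has neither case (ii) nor an irreducibility hypothesis. One of the two is necessary, as $\mathbb{C}P^3\times S^6$ shows (remark \ref{product}).

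In dimension $6$, theorem \ref{B} is due to Belgun and Moroianu \cite{BM}; see \cite{MS} for a local version. The proof in \cite{N1} finds the shape of $T$ by differentiating the curvature form of the line bundle. It then builds a K\"ahler--Einstein metric and a holomorphic contact structure, and applies LeBrun's theorem on contact Fano manifolds \cite{LeB}. The more general analysis of \cite{N2} goes through the second Bianchi identity and Berger's classification. Alexandrov \cite{Al} and Stecker \cite{St} construct the quaternionic K\"ahler quotient locally, taking the shape of $T$ as a hypothesis; the global theorem of \cite{Al} relies on \cite{BM,N1}. As for theorem \ref{A}, it is deduced in \cite{N1} from curvature identities of \cite{Gray76}. A shorter proof, which Alexandrov attributes in essence to Kirichenko, is in \cite[section 3]{Al}.

Our approach is to look only at the operators $\bR(V,JV)$, which the first Bianchi identity computes (lemma \ref{key}). A weighted sum of them vanishes, and this is an explicit positive formula for the Ricci tensor. Here the gain over \cite{Al} is small: there is no implicit equation to analyse by simultaneous diagonalization. The main gain is in theorem \ref{B}. When $V$ spans the parallel line, the eigenvalues of the single operator $\bR(V,JV)$ give at once the shape of $T$, the product decomposition and the curvature of the leaves. The map $p\mapsto J_p$ is then the required isomorphism. We need no derivative of the curvature, no auxiliary K\"ahler metric, no decomposition of curvature tensors into irreducible pieces, and neither LeBrun's nor Berger's theorem.

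Several ingredients are borrowed. The idea of combining the Bianchi identity with $\bR\cdot T=0$ comes from \cite{Kir,Al}. That of obtaining a global fibration from simply connected leaves comes from \cite[section 4]{N2}. The description of the quaternionic structure of the base by $J$ and $T$ is that of \cite{Al,St}.

The $10$-dimensional classification of \cite{N1} follows by linear algebra.

\begin{coro}\label{C}
A complete non-K\"ahler NK manifold of dimension $10$ is either the NK twistor space of a positive quaternionic K\"ahler $8$-manifold, or is covered by the product of a K\"ahler surface and a strict NK $6$-manifold.
\end{coro}

\section{Curvature of NK manifolds}
Manifolds are connected, and $\{e_i\}$ denotes an orthonormal basis. Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R(X,Y,Z,W)=\la R(X,Y)Z,W\ra$ and $\Ric\,X=\sum_iR(X,e_i)e_i$. A bar refers to $\bn$.

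On an NK manifold put $T_XY=T(X,Y)=(\nabla_XJ)JY$. The operator $T_X$ is skew-symmetric, anticommutes with $J$ and kills $X$. Hence $T(X,Y,Z)=\la T_XY,Z\ra$ is a $3$-form and
\begin{equation}\label{type}
T_{JX}=T_XJ=-JT_X .
\end{equation}
Equivalently $T(JX,Y,Z)=T(X,JY,Z)=T(X,Y,JZ)$, so $T$ has type $(3,0)+(0,3)$. The canonical connection $\bn=\nabla+\frac12T$ preserves $g$ and $J$ and has torsion $T$. Its first Bianchi identity \cite[III, Theorem 5.3]{KN} reads
\begin{equation}\label{bianchi}
\mathfrak{S}\,\bR(X,Y)Z=\mathfrak{S}\,\bigl(T(T(X,Y),Z)+(\bn_XT)(Y,Z)\bigr),
\end{equation}
where $\mathfrak{S}$ is the cyclic sum over $X,Y,Z$. The next fact is classical \cite{Kir,BM}, and it is noted in \cite{Al} that it follows from \eqref{bianchi}. We include a proof only to be self-contained.

\begin{lema}\label{par}
$\bn T=0$.
\end{lema}
\begin{proof}
Complexify. It suffices to show that $(\bn_XT)(Y,Z,W)=0$ for $Y,Z,W$ of type $(1,0)$. For such vectors $\bR(\cdot,\cdot,Z,W)=0$. Also $\la T_XY,T_ZW\ra=0$, both factors being of type $(0,1)$. So the quadratic terms of \eqref{bianchi} disappear for every ordering of $X,Y,Z,W$, and in particular
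$$\bR(Y,Z,X,W)=(\bn_XT)(Y,Z,W)+(\bn_YT)(Z,X,W)+(\bn_ZT)(X,Y,W).$$

If $X$ has type $(1,0)$, the left side is zero. The right side minus $(\bn_WT)(X,Y,Z)$ is alternating in all four vectors, so $\bn T$ is alternating on vectors of type $(1,0)$. The three terms on the right are then equal, hence zero.

If $X$ has type $(0,1)$, the identity becomes $(\bn_XT)(Y,Z,W)=-\bR(Y,Z,W,X)$. Sum it cyclically over $Y,Z,W$. The left side is tripled, and the right side gives zero by \eqref{bianchi} and the type of $T$.
\end{proof}

Therefore every curvature operator $A$ of $\bn$ satisfies
\begin{equation}\label{der}
T(AX,Y,Z)+T(X,AY,Z)+T(X,Y,AZ)=0.
\end{equation}
Following Gray, consider the operator
$$r=-\sum_iT_{e_i}^2,\qquad \la rX,Y\ra=\sum_{i,j}T(X,e_i,e_j)T(Y,e_i,e_j)=-\tr(T_XT_Y).$$
It is symmetric and $\bn$-parallel, and it commutes with $J$. It is positive definite exactly when $M$ is strict.

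If $B$ is a $\bn$-parallel $1$-form with values in $\mathrm{End}(TM)$, the curvature of $\bn+B$ is
\begin{equation}\label{change}
\bR(X,Y)+B_{T(X,Y)}+[B_X,B_Y].
\end{equation}
For $B=-\frac12T$ this gives
$$(R-\bR)(X,Y,Z,W)=-\tfrac12\la T_XY,T_ZW\ra+\tfrac14\la T_XZ,T_YW\ra-\tfrac14\la T_XW,T_YZ\ra .$$
Thus $\bR$ is pair symmetric, like $R$, and $\Ric=\bRic+\frac14r$.

Both theorems rest on the following form of the relation between bisectional and sectional curvatures (compare \cite{Gray70}).

\begin{lema}\label{key}
For all tangent vectors $V,X$,
\begin{equation}\label{bis}
J\bR(V,JV)X=\bR(X,V)V+\bR(X,JV)JV+2T_V^2X .
\end{equation}
\end{lema}
\begin{proof}
Write \eqref{bianchi} for the triple $(V,JV,X)$. As $\bR$ commutes with $J$, the left side is $\bR(V,JV)X+J\bR(X,JV)JV+J\bR(X,V)V$. As $T(V,JV)=0$, the right side is $[T_{JV},T_V]X=-2JT_V^2X$. Now apply $J$.
\end{proof}

The first consequence is a compact form of the Ricci formula of \cite{N1}.

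\begin{pro}\label{ricci}
If the basis $\{e_i\}$ satisfies $re_i=\lambda_ie_i$, then
\begin{equation}\label{ric}
r\circ\bRic=-\sum_i\lambda_iT_{e_i}^2 .
\end{equation}
\end{pro}
\begin{proof}
Let $A=\bR(X,Y)$ and take the scalar product of \eqref{der} with the $3$-form $T(J\cdot,\cdot,\cdot)$. The three terms contribute equally, so
$$0=\sum_i\la rAe_i,Je_i\ra=\sum_i\lambda_i\bR(X,Y,e_i,Je_i).$$
By pair symmetry, $\sum_i\lambda_i\bR(e_i,Je_i)=0$. Now put $V=e_i$ in \eqref{bis}, multiply by $\lambda_i$ and sum. The left side gives zero. Since $r$ commutes with $\bR$, we have $\sum_i\lambda_i\bR(X,e_i)e_i=r\,\bRic\,X$, and the same holds for the eigenbasis $\{Je_i\}$. This is \eqref{ric}.
\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
By \eqref{ric}, $\bRic=-r^{-1}\sum_iT_{re_i}T_{e_i}$. So $\bRic$ and $\Ric$ are $\bn$-parallel and commute with $J$. The eigenspaces of $\Ric$ are thus parallel complex subbundles, which proves (i).

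Let $\lambda$ be the least eigenvalue of $r$, a positive constant. If $\bRic\,X=\mu X$ with $X\neq0$, then
$$\mu\la rX,X\ra=\sum_i\lambda_i|T_{e_i}X|^2\geq\lambda\la rX,X\ra .$$
Hence $\bRic\geq\lambda$ and $\Ric\geq\frac54\lambda$, and Myers' theorem gives (ii). Taking the trace of the parallel tensor $\Ric$ gives (iii).
\end{proof}

\section{Examples: twistor spaces and products}
A quaternionic K\"ahler manifold is a Riemannian manifold $(N^{4k},h)$ with a parallel subbundle $Q\subset\mathrm{End}(TN)$ locally spanned by anticommuting orthogonal almost complex structures $I_1,I_2,I_1I_2$. For $k=1$ one also requires that $h$ be Einstein and that its Weyl tensor vanish on $Q$. It is called positive if it is complete and its scalar curvature $s$ is positive.

The twistor space is the $S^2$-bundle $\mathcal{Z}=\{I\in Q: I^2=-1\}$. The Levi-Civita connection splits $T_I\mathcal{Z}$ into a horizontal space, identified with a tangent space of $N$, and the vertical space $\{A\in Q:AI=-IA\}$. For $X$ horizontal and $A$ vertical, the canonical NK structure is given by
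\begin{equation}\label{can}
J_{\mathcal{Z}}(X+A)=IX-IA,\qquad |X+A|^2=h(X,X)-\frac{k+2}{2s}\tr(A^2).
\end{equation}
This is the K\"ahler structure of $\mathcal{Z}$ with the complex structure reversed and the metric halved along the fibres; see \cite{AGI}, and \cite[section 3.1]{MSW} for the normalization. In the proofs, \eqref{can} serves only as a definition.

\begin{rema}\label{product}
The structure \eqref{can} is strict NK and its vertical distribution is $\bn$-parallel \cite[section 3.1]{MSW}. So the product of $\mathbb{C}P^3$, the twistor space of $S^4$, with the NK sphere $S^6$ is complete and strict, with holonomy in $U(1)\times U(5)$. It is not a twistor space, since its dimension is not of the form $4k+2$. The argument of \cite{N1} uses the injectivity on $E$ of the operator $F$ below, which fails for such products.
\end{rema}

\section{NK manifolds with a parallel complex line}
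Let $M$ be as in theorem \ref{B}. Then $TM=L\oplus E$, where the summands are orthogonal, $J$-invariant and $\bn$-parallel, and $L$ has real rank $2$. Let $V\in L$ be a unit vector. By \eqref{type}, $T_V$ vanishes on $L$, so it preserves $E$, and
$$F=-T_V^2$$
does not depend on the choice of $V$. Thus $F$ is $\bn$-parallel. It is symmetric, non-negative and commutes with $J$, and $F\neq0$ by strictness. Write $E=H\oplus E_0$, where $H=\operatorname{im}F$ and $E_0=E\cap\ker F$.

\begin{pro}\label{shape}
The function $\kappa=\bR(V,JV,JV,V)$ is a positive constant, and $F=\kappa/4$ on $H$. Moreover $T$ is a section of $(L\wedge\Lambda^2H)\oplus\Lambda^3E_0$.
\end{pro}
\begin{proof}
The symmetric operator $S=J\bR(V,JV)$ commutes with $J$, preserves $L$ and $E$, and equals $\kappa$ on $L$. The first two terms on the right of \eqref{bis} lie in $L$, so $S=-2F$ on $E$. If $X,Y,Z$ are eigenvectors of $S$ with eigenvalues $a,b,c$, then \eqref{der} for $A=-JS$ and the triple $(JX,Y,Z)$ says
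$$(a+b+c)\,T(X,Y,Z)=0 .$$

Let $X\in H$ be an eigenvector of $F$, with eigenvalue $f>0$. So is $T_VX$, and $T(V,X,T_VX)=f|X|^2\neq0$. Hence $\kappa-2f-2f=0$. This proves the first assertion, as the eigenvalues of a parallel tensor are constant.

The eigenvalues of $S$ on $L,H,E_0$ are now $\kappa,-\kappa/2,0$. The only triples of these with sum zero are $(\kappa,-\kappa/2,-\kappa/2)$ and $(0,0,0)$, which proves the second assertion.
\end{proof}

It follows that every $T_X$ preserves $L\oplus H$ and $E_0$, so both distributions are $\nabla$-parallel. By de Rham's theorem they split the universal cover of $M$ as a Riemannian product. The tensor $J$ splits too, because $\nabla_XJ=-T_XJ$ vanishes on one distribution when $X$ lies in the other. Both factors are complete strict NK manifolds, and the first satisfies the hypothesis of theorem \ref{B} with $E_0=0$. It remains to show that $E_0=0$ implies case (i) of that theorem.

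\section{The twistor map}
Suppose that $TM=L\oplus H$; we do not assume $M$ simply connected. By proposition \ref{shape}, $T(H,H)\subset L$, and for $V\in L$ with $|V|^2=4/\kappa$ the operators $J$, $T_V$ and $JT_V=-T_{JV}$ are anticommuting orthogonal complex structures on $H$. So $H$ has rank $4k$, and
$$\mathcal{Q}=\mathbb{R}J\oplus\{T_V:V\in L\}\subset\mathrm{End}(H)$$
is a $\bn$-parallel quaternionic structure on it.

\begin{lema}\label{base}
There is a Riemannian submersion $\pi:(M,g)\to(N,h)$ whose fibres are $2$-spheres tangent to $L$. The Levi-Civita connection of $h$ pulls back to the connection
$$D_U=\bn_U-T_{U^L}$$
on $H=\pi^*TN$, where $U^L$ is the component of $U$ in $L$. Moreover $\mathcal{Q}=\pi^*Q$ for a parallel subbundle $Q\subset\mathrm{End}(TN)$.
\end{lema}
\begin{proof}
For sections $V,W$ of $L$ we have $\nabla_VW=\bn_VW\in L$. So $L$ is integrable, with totally geodesic leaves. These are complete, oriented by $J$ and of constant curvature $\kappa>0$, hence are spheres. By Reeb's local stability theorem \cite[section 2.3]{MM}, a compact simply connected leaf has arbitrarily small saturated neighbourhoods foliated as the product of the leaf with a disc. The leaf space is therefore a Hausdorff manifold $N$, and $\pi:M\to N$ is an $S^2$-bundle.

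Let $X,Y$ be horizontal lifts of vector fields on $N$. Then $D_VX=\bn_XV+[V,X]$ lies in both $H$ and $L$, so it vanishes. As $D$ is metric, $\la X,Y\ra$ is constant on the fibres, and this defines $h$. Since $T(X,Y)\in L$, the field $D_XY=\bn_XY$ is the horizontal part of $\nabla_XY$. As for any Riemannian submersion, this is the lift of the Levi-Civita derivative on $N$. Hence $D$ is the pulled back connection.

Finally, $\mathcal{Q}$ is $D$-parallel, because it is $\bn$-parallel and $[T_V,\mathcal{Q}]\subset\mathcal{Q}$. So it is constant along the fibres and descends to a parallel subbundle.
\end{proof}

Let $\mathcal{Z}\subset Q$ be the bundle of complex structures, with $J_{\mathcal{Z}}$ as in \eqref{can}. Identifying $H_p$ with $T_{\pi(p)}N$, define a map of bundles over $N$ by
$$\Phi:M\to\mathcal{Z},\qquad\Phi(p)=J|_{H_p}.$$

\begin{lema}\label{map}
$\Phi$ is a diffeomorphism carrying $J$ to $J_{\mathcal{Z}}$ and $H$ to the horizontal distribution. For $V\in L$ we have $d\Phi(V)=2JT_V$.
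\end{lema}
\begin{proof}
By lemma \ref{base}, the vertical part of $d\Phi(U)$ is
$$D_UJ=-[T_{U^L},J]=2JT_{U^L}.$$
Thus $d\Phi$ maps $H$ isomorphically to the horizontal space, and it is complex linear there by the definition of $\Phi$. On $L$ it is injective with vertical image, and $d\Phi(JV)=-J\,d\Phi(V)$ by \eqref{type}, in agreement with \eqref{can}. So $\Phi$ is a local diffeomorphism. On each fibre it is a covering $S^2\to S^2$, hence a bijection.
\end{proof}

\begin{lema}\label{scal}
$(N,h,Q)$ is a positive quaternionic K\"ahler manifold of scalar curvature $s=2k(k+2)\kappa$.
\end{lema}
\begin{proof}
By theorem \ref{A}, $N$ is compact. By lemma \ref{base} and \eqref{change}, its curvature is
\begin{equation}\label{RN}
R^h(X,Y)=\bigl(\bR(X,Y)-T_{T(X,Y)}\bigr)|_H,\qquad X,Y\in H.
\end{equation}
Choose $\{e_i\}$ adapted to $L\oplus H$. For $X\in H$,
$$\sum_{e_i\in H}|T_{e_i}X|^2=\sum_{e_i\in H,\,e_j\in L}T(X,e_i,e_j)^2=\sum_{e_j\in L}|T_{e_j}X|^2=\frac{\kappa}{2}|X|^2 .$$
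Hence $r=\kappa$ on $H$, while $r=\tr F=k\kappa$ on $L$. Then \eqref{ric} gives $\bRic=(k+1)\kappa/2$ on $H$. The sum $\sum_{e_i\in H}\bR(X,e_i)e_i$ is the $H$-component of $\bRic\,X$, so the trace of \eqref{RN} is
$$\Ric^hX=\frac{(k+1)\kappa}{2}X-\sum_{e_i\in H}T_{e_i}^2X=\frac{(k+2)\kappa}{2}X .$$

For $k=1$ the condition on the Weyl tensor remains. Let $V\in L_p$. The operator $\bR(X,Y)T_V$ anticommutes with $J$ and so is traceless. By \eqref{RN},
$$\tr\bigl(R^h(X,Y)T_V\bigr)=\la rT(X,Y),V\ra=k\kappa\la T_VX,Y\ra .$$
Thus the curvature operator of $h$ is a fixed scalar on the plane of $Q$ orthogonal to $\Phi(p)$. These planes fill $Q$, since $\Phi$ is onto. So the Weyl tensor is scalar on $Q$, and being traceless there, it vanishes.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{B}]
By lemma \ref{map}, it only remains to check that $d\Phi$ is isometric on $L$. By \eqref{can} and lemma \ref{scal},
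$$|d\Phi(V)|^2=-\frac{1}{4k\kappa}\tr\bigl((2JT_V)^2\bigr)=-\frac{1}{k\kappa}\tr(T_V^2)=|V|^2 .$$
Hence $\Phi$ is an isomorphism of almost Hermitian manifolds.
\end{proof}

\begin{proof}[Proof of corollary \ref{C}]
At a point, the $(3,0)$-part of $T$ is the contraction of a complex volume form with a non-zero bivector $\beta\in\Lambda^2\mathbb{C}^5$. The holonomy group preserves the line $\mathbb{C}\beta$. In a suitable basis, $\beta$ is $u_1\wedge u_2$ or $u_1\wedge u_2+u_3\wedge u_4$.

In the first case the kernel of $T$ has real rank $4$. It is $\bn$-parallel and killed by every $T_X$, hence $\nabla$-parallel, and the universal cover splits as in section 4.

In the second case $T$ has no kernel and the holonomy group preserves the span of $u_1,\ldots,u_4$, so theorem \ref{B} applies. Its case (ii) needs dimension at least $12$, because a non-zero $(3,0)$-form needs real dimension at least $6$.
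\end{proof}

\end{document}
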